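\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Averages over degenerate hypersurfaces]{A short proof of maximal and local smoothing estimates for degenerate hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oh's local smoothing estimate for averages over hypersurfaces of finite type, and hence of Stein's conjecture on maximal averages with Fourier decay $1/2$. The hypersurface is cut into plane arcs of almost constant curvature, and these are handled by a single recursive inequality. For hypersurfaces of type $k$, the argument also enlarges the range of the estimate from $p\ge\max\{4k-4,6\}$ to $p\ge\max\{2k,6\}$.
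\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $\gamma:\R^{d-1}\to\R$ be smooth, and parametrize its graph by $\Gamma(u)=(u,\gamma(u))$. Fix a smooth function $\psi$ supported in the closed unit ball $B(0,1)$ of $\R^{d-1}$, and let $\sigma$ be the image of $\psi(u)\,du$ under $\Gamma$. The subject of this paper is the pair of operators
\[
\cA f(t,x)=\int f(x-t\Gamma(u))\psi(u)\,du,\qquad \cM f(x)=\sup_{t>0}|\cA f(t,x)|.
\]

For the sphere, the maximal operator is bounded on $L^p$ exactly when $p>d/(d-1)$, by the theorems of Stein \cite{S2} and Bourgain \cite{B}. For other hypersurfaces one would like to infer maximal bounds from the decay estimate
\begin{equation}\label{decay}
|\hat\sigma(\xi)|\le C|\xi|^{-q}.
\end{equation}
If $q>1/2$, then $L^2$ methods give boundedness for $p>1+1/(2q)$ (see \cite{G,R}). Stein conjectured that $q=1/2$ suffices for $p>2$, and Iosevich and Sawyer \cite{IS} proposed the range $p>1/q$ for $q<1/2$. Positive results were obtained by Iosevich \cite{I} for $d=2$, by Ikromov, Kempe and M\"uller \cite{IKM} for $d=3$, and by Sogge \cite{Sogge} in the presence of a nonvanishing principal curvature. Sogge and Stein \cite{SS} proved boundedness for large $p$ when the Gaussian curvature vanishes only to finite order.

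We say that $\gamma$ is \emph{of type at most $k$} if at each $u\in B(0,1)$ some derivative $\partial^\alpha\gamma(u)$ with $2\le|\alpha|\le k$ is nonzero. We say that it is \emph{of finite type} if this holds with no upper bound on $|\alpha|$. By compactness, a function of finite type is of type at most $k$ for some $k$. Oh \cite{Oh} recently proved Stein's conjecture in the following form.

\begin{thm}[\cite{Oh}]\label{thm:stein}
If $\gamma$ is of finite type and \eqref{decay} holds with $q=1/2$, then $\cM$ is bounded on $L^p(\R^d)$ for every $p>2$.
\end{thm}

Oh also obtained boundedness for sufficiently large $p$ when $q<1/2$. We recover this with an explicit range.

\begin{thm}\label{thm:k}
If $\gamma$ is of type at most $k$, then $\cM$ is bounded on $L^p(\R^d)$ for every $p>k$.
\end{thm}

For $d=2$ this range is due to Iosevich \cite{I}. It is stated for all $d$ by Manna \cite{Ma}, who omits the details for $k\ge3$. We do not address the conjectured range $p>1/q$ for $q<1/2$.

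Both theorems come from a local smoothing estimate. Let $\chi\in C_0^\infty((1/2,4))$, and write $L^p_{\mathfrak b}$ for the $L^p$ Sobolev space of order $\mathfrak b$.

\begin{thm}\label{thm:main}
Let $\gamma$ be of type at most $k$. If $p\ge\max\{2k,6\}$ and $\mathfrak b<2/p$, then
\begin{equation}\label{ls}
\|\chi(t)\cA f\|_{L^p_{\mathfrak b}(\R^{d+1})}\le C\|f\|_{L^p(\R^d)}.
\end{equation}
\end{thm}

This contains the main estimate of Oh \cite[Theorem 1.3]{Oh}, which is \eqref{ls} for $p\ge\max\{4k-4,6\}$. For $k\ge3$ our range of $p$ cannot be enlarged. Indeed, if $\gamma(u)=1+u_1^k$, $\psi\ge0$ and $\psi(0)>0$, then $|\hat\sigma(\lambda e_d)|\sim\lambda^{-1/k}$ for large $\lambda$. Testing \eqref{ls} on $e^{i\lambda x_d}$ times a fixed bump function equal to $1$ on a large ball then forces $\mathfrak b\le1/k$.

The proof in \cite{Oh} works with the whole hypersurface. It localizes the symbol near the stationary set of the phase, decomposes according to the sizes of the derivatives of $\gamma$ of all orders $2,\dots,k$, and covers the resulting sets by balls. It then counts these balls and the overlaps of the associated frequency regions, and decouples along an eigenvector of the Hessian that depends on the ball and the scale.

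Our proof has the same single deep ingredient, the Bourgain--Demeter decoupling theorem for the cone in $\R^3$, but needs none of these steps. It rests on three observations.
\begin{enumerate}
\item The shear $(t,x)\mapsto(t,x+tv)$ preserves space-time $L^p$ norms. We may therefore freeze all but one of the variables $u_i$ and work with a plane curve $(s,g(s))$.
\item The curve need only be decomposed according to the size of $g''$. Rolle's theorem counts the pieces.
\item The class of arcs on which $g''$ is almost constant is invariant under rescaling. Decoupling at one fixed scale gives a recursion for the best constant over this class. One integration by parts disposes of the error term, so sharp cutoffs are allowed and higher derivatives of $g$ do not enter.
\end{enumerate}

These devices have precedents. Reductions of maximal estimates to plane curves appear in \cite{Sogge,IKM,Ma}. Decomposition and rescaling near a flat point is the method of \cite{I}, and level sets of the curvature are familiar from restriction theory (see \cite{Sj}). The passage from decoupling to local smoothing is due to Wolff \cite{W}, and repeated approximation by a model cone to Pramanik and Seeger \cite{PS}. Induction on scales with a fixed ratio is used, for instance, in \cite{BG}. For smooth plane curves of nonvanishing curvature, \eqref{ls} was known before \cite{Oh} (see \cite{PS,BD,KLO}), but we do not use that result. What the present argument supplies is a direct way to obtain it uniformly over all the arcs which arise.

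\subsection*{Organization of the paper}
Section \ref{sec:freq} contains the standard reductions of the three theorems to Proposition \ref{prop:P}. In Section \ref{sec:arcs} we derive that proposition from an estimate for a single arc, Theorem \ref{thm:arc}, which we prove in Section \ref{sec:dec}.

\section{Localization in frequency}\label{sec:freq}

\subsection*{Notation}
Throughout, $f$ is a Schwartz function and $t$ ranges over all of $\R$. The constants implicit in $\lesssim$ and $O(\cdot)$ never depend on $f$ or $\lambda$.

Fix an even function $\eta\in C_0^\infty((-2,2))$ with $\eta=1$ on $[-1,1]$. Put $\phi(r)=\eta(r)-\eta(2r)$, which is supported in $1/2\le|r|\le2$. For $\lambda>0$, let $\Delta_{\le\lambda}$, $\Delta_\lambda$ and $P_\lambda$ be the operators with Fourier multipliers
\[
\eta(|\xi|/\lambda),\qquad \phi(|\xi|/\lambda),\qquad \phi(\xi_d/\lambda),
\]
respectively. Thus $P_\lambda$ acts only on the last variable. In the plane its multiplier is $\phi(\xi_2/\lambda)$.

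In place of $\chi$ we use the weight
\[
w(t)=\frac{1-\cos t}{t}=\int_0^1\sin(t\tau)\,d\tau.
\]
It is positive on $[1/2,4]$, it satisfies $|w(t)|\le2\min\{|t|,|t|^{-1}\}$, and $\hat w$ is supported in $[-1,1]$. If $T$ maps functions of $x\in\R^n$ to functions of $(t,x)$, we denote by $\|T\|_{p,w}$ the best constant in
\[
\|w(t)Tf\|_{L^p(\R^{n+1})}\le \|T\|_{p,w}\|f\|_{L^p(\R^n)}.
\]

We record two elementary facts, each of which is used twice.

\begin{lem}\label{lem:int}
Let $2\le p<\infty$.
\begin{enumerate}
\item[(a)] Suppose $Tf(t,\cdot)=H_t*f$, where $\|H_t\|_1\le A$ and $\|\widehat{H_t}\|_\infty\le A(R|t|)^{-1}$. Then $\|T\|_{p,w}\lesssim AR^{-2/p}$.
\item[(b)] Suppose the convolution operators $Q_\nu$ have kernels of $L^1$ norm $O(1)$, and each $\xi$ lies in the supports of $O(1)$ of their multipliers. Then $\sum_\nu\|Q_\nu f\|_p^p\lesssim\|f\|_p^p$.
\end{enumerate}
\end{lem}

\begin{proof}
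For $p=2$ use Plancherel's theorem, noting in (a) that $w(t)/t\in L^2(\R)$. Then interpolate with the trivial bounds $\|T\|_{\infty,w}\lesssim A$ and $\sup_\nu\|Q_\nu f\|_\infty\lesssim\|f\|_\infty$.
\end{proof}

The results of the introduction follow from the next proposition, which we assume for the rest of this section.

\begin{prop}\label{prop:P}
Let $\gamma$ be of type at most $k$, let $\max\{2k,6\}\le p<\infty$, and let $0<b<2/p$. Then $\|\cA P_\lambda\|_{p,w}\lesssim\lambda^{-b}$ for all $\lambda>0$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}
We first show that, for $p$ and $b$ as in Proposition \ref{prop:P},
\begin{equation}\label{dyadic}
\|\cA\Delta_\lambda\|_{p,w}\lesssim\lambda^{-b},\qquad\lambda\ge1.
\end{equation}
Choose an integer $N$ with $2^N\ge8(1+\sup_{B(0,1)}|\nabla\gamma|)$, and write
\[
\Delta_\lambda=\Delta_\lambda^0+\sum_{i=1-N}^{1}P_{2^i\lambda}\Delta_\lambda,
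\]
where $\Delta^0_\lambda$ has the multiplier $\eta(2^N\xi_d/\lambda)\phi(|\xi|/\lambda)$. Proposition \ref{prop:P} takes care of the sum. On the support of the multiplier of $\Delta_\lambda^0$ we have
\[
|\nabla_u(\xi\cdot\Gamma(u))|\ge|\xi|-|\xi_d|(1+|\nabla\gamma(u)|)\ge\lambda/4,\qquad u\in B(0,1),
\]
so one integration by parts gives $|\hat\sigma(t\xi)|\lesssim(\lambda|t|)^{-1}$. Hence $\|\cA\Delta_\lambda^0\|_{p,w}\lesssim\lambda^{-2/p}$ by Lemma \ref{lem:int}(a), and \eqref{dyadic} follows.

Since \eqref{ls} is trivial for $\mathfrak b\le0$, we may take $p<\infty$ and $0<\mathfrak b<b<2/p$. The space-time Fourier transform of $w\cA\Delta_\lambda f$ is
\begin{equation}\label{ft}
\phi(|\xi|/\lambda)\hat f(\xi)\int\hat w(\tau+\xi\cdot\Gamma(u))\psi(u)\,du,
\end{equation}
which is supported in $|(\tau,\xi)|\lesssim\lambda$. Bernstein's inequality and \eqref{dyadic} give
\[
\|w\cA\Delta_\lambda f\|_{L^p_{\mathfrak b}}\lesssim\lambda^{\mathfrak b-b}\|f\|_p.
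\]
In the same way, $\|w\cA\Delta_{\le1}f\|_{L^p_{\mathfrak b}}\lesssim\|w\cA\Delta_{\le1}f\|_p\lesssim\|f\|_p$. Summing over $\lambda=2,4,8,\dots$ and multiplying by $\chi/w\in C_0^\infty(\R)$, we obtain \eqref{ls}.
\qed

\subsection{Proof of Theorems \ref{thm:stein} and \ref{thm:k}}
The case $p=\infty$ is trivial, so let $2<p<\infty$. We recall why $\cM$ is bounded on $L^p$ once \eqref{dyadic} holds with some $b>1/p$. By \eqref{ft} and Bernstein's inequality in $t$,
\[
\Big\|\sup_{1\le t\le2}|\cA\Delta_\lambda f|\Big\|_p\lesssim\lambda^{1/p}\|w\cA\Delta_\lambda f\|_{L^p(\R^{d+1})}\lesssim\lambda^{1/p-b}\|f\|_p.
\]
Put $\tilde\Delta_\lambda=\Delta_{\lambda/2}+\Delta_\lambda+\Delta_{2\lambda}$, so that $\Delta_\lambda=\Delta_\lambda\tilde\Delta_\lambda$. By scaling and Lemma \ref{lem:int}(b),
\[
\sum_{\mu\in2^\Z}\Big\|\sup_{1\le\mu t\le2}|\cA\Delta_{\lambda\mu}f|\Big\|_p^p
\lesssim\lambda^{1-bp}\sum_{\mu\in2^\Z}\|\tilde\Delta_{\lambda\mu}f\|_p^p\lesssim\lambda^{1-bp}\|f\|_p^p.
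\]
When $1\le\mu t\le2$, split $f=\Delta_{\le\mu}f+\sum_{\lambda=2,4,\dots}\Delta_{\lambda\mu}f$. For these $t$ the kernel of $\cA\Delta_{\le\mu}$ is $O(\mu^d(1+\mu|x|)^{-d-1})$, so the first term is controlled by the Hardy--Littlewood maximal function. The others contribute $O(\sum_\lambda\lambda^{1/p-b}\|f\|_p)$ to $\|\cM f\|_p$, and this series converges.

It remains to find $b>1/p$. Let $\gamma$ be of type at most $k$, and put $p_1=\max\{2k,6\}$. For $p\ge p_1$ we have already proved \eqref{dyadic} with every $b<2/p$. For $2<p<p_1$ we interpolate between the estimate at $p_1$ and
\[
\|\cA\Delta_\lambda\|_{2,w}\lesssim\lambda^{-q}\big\||t|^{-q}w\big\|_2\lesssim\lambda^{-q},
\]
which follows from \eqref{decay} with $0<q\le1/2$ and Plancherel's theorem. If $q=1/2$, we have $b=1/p$ at $p=2$ and $b>1/p$ at $p=p_1$, hence $b>1/p$ in between. This proves Theorem \ref{thm:stein}.

For $\gamma$ of type at most $k$, the van der Corput estimate \cite[Chapter VIII, \S3.2]{S} states that \eqref{decay} holds with $q=1/k$. Thus Theorem \ref{thm:k} for $k=2$ is a case of Theorem \ref{thm:stein}. If $k\ge3$, then $p_1=2k$ and the interpolation gives every $b<1/k$. This allows $b>1/p$ when $p>k$.
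\qed

\section{Decomposition into plane arcs}\label{sec:arcs}

We now prove Proposition \ref{prop:P}. For a smooth real function $g$ on a compact interval $I$, define
\[
T_I^gf(t,x)=\int_If(x_1-ts,\,x_2-tg(s))\,ds,\qquad x\in\R^2.
\]
The following estimate for arcs with almost constant $g''$ is proved in Section \ref{sec:dec}.

\begin{thm}\label{thm:arc}
Let $6\le p<\infty$ and $0<b<2/p$. There are $\theta>1$ and $C$, depending only on $p$ and $b$, with the following property. If $0<\rho\le|g''|\le\theta\rho$ on $I$, then
\[
\|T_I^gP_\lambda\|_{p,w}\le C|I|\,(\lambda\rho|I|^2)^{-b},\qquad\lambda>0.
\]
\end{thm}

\subsection{Curves of finite type}
Summing Theorem \ref{thm:arc} over the level sets of $g''$ gives a bound which does not depend on the position of the zeros of $g''$.

\begin{prop}\label{prop:curve}
Let $m\ge2$, $\max\{2m,6\}\le p<\infty$ and $0<b<2/p$. Suppose that $|I|\le1$ and
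\begin{equation}\label{type}
|g^{(m)}|\ge\cB^{-1},\qquad|g''|+|g'''|\le\cB\qquad\text{on }I.
\end{equation}
Then $\|T_I^gP_\lambda\|_{p,w}\le C\lambda^{-b}$ for all $\lambda>0$, where $C$ depends only on $m,p,b,\cB$.
\end{prop}

\begin{proof}
Note that $b<1/m\le1/2$. If $m=2$, divide $I$ into $O(1)$ intervals of length at most $(\theta-1)\cB^{-2}$. Theorem \ref{thm:arc} applies on each of them with $\rho=\min|g''|\ge\cB^{-1}$, and the result follows.

Let $m\ge3$ and $n=m-2$. By Rolle's theorem, $g''$ takes each value at most $n$ times. Therefore the sets
\[
E_j=\{s\in I:\rho_j<|g''(s)|<\theta\rho_j\},\qquad\rho_j=\cB\theta^{-j},\quad j\ge1,
\]
partition $I$ up to a countable set, and each $E_j$ consists of at most $4n+1$ intervals. Let $J=[a,a+nh]$ be the closure of one of these. Since $g^{(m)}$ has constant sign,
\[
\frac{h^n}{\cB}\le\Big|\int_{[0,h]^n}g^{(m)}(a+r_1+\dots+r_n)\,dr\Big|
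=\Big|\sum_{i=0}^n(-1)^i\binom ni g''(a+ih)\Big|\le2^n\theta\rho_j.
\]
Thus $|J|\lesssim\rho_j^{1/n}$, and Theorem \ref{thm:arc} gives
\[
\|T_J^gP_\lambda\|_{p,w}\lesssim\lambda^{-b}\rho_j^{-b}|J|^{1-2b}\lesssim\lambda^{-b}\rho_j^{(1-mb)/n}.
\]
As $mb<1$, the sum over $J$ and $j$ is bounded by a convergent geometric series.
\end{proof}

\subsection{Proof of Proposition \ref{prop:P}}
For each $u_0\in B(0,1)$ there is $m\in\{2,\dots,k\}$ such that the homogeneous polynomial $v\mapsto(v\cdot\nabla)^m\gamma(u_0)$ is not identically zero. We apply a finite partition of unity to $\psi$ and, for each piece, rotate the first $d-1$ coordinates, which does not affect $P_\lambda$. We may then assume that $\psi$ is supported in the interior of a closed cube $[a_0,a_1]\times U\subset\R\times\R^{d-2}$, of side at most $1$, on which $\partial_1^m\gamma\ne0$. The functions $g_y=\gamma(\cdot,y)$, $y\in U$, satisfy \eqref{type} on $[a_0,a_1]$ with a common constant $\cB$.

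Write $x=(x_1,z,x_d)$ and $f_z(x_1,x_d)=f(x_1,z,x_d)$. (If $d=2$, the variables $y$ and $z$ are absent.) Since $\psi(s,y)=\int_{a_0}^s\partial_1\psi(r,y)\,dr$, we have
\begin{equation}\label{slice}
\cA P_\lambda f(t,x)=\int_U\int_{a_0}^{a_1}\partial_1\psi(r,y)\,\big(T^{g_y}_{[r,a_1]}P_\lambda f_{z-ty}\big)(t,x_1,x_d)\,dr\,dy.
\end{equation}
Fix $(r,y)$ and abbreviate $T=T^{g_y}_{[r,a_1]}$. The substitution $z\mapsto z+ty$ for fixed $t$, followed by Proposition \ref{prop:curve}, yields
\begin{align*}
\int_{\R^{d+1}}\big|w(t)(TP_\lambda f_{z-ty})(t,x_1,x_d)\big|^p\,dx\,dt
&=\int_{\R^{d-2}}\|wTP_\lambda f_z\|_{L^p(\R^3)}^p\,dz\\
&\lesssim\lambda^{-bp}\|f\|_p^p,
\end{align*}
uniformly in $(r,y)$. Minkowski's inequality in \eqref{slice} completes the proof.
\qed

\section{Proof of Theorem \ref{thm:arc}}\label{sec:dec}

Fix $6\le p<\infty$. Let $\delta$ be the reciprocal of a large integer, to be chosen at the end, and put $s_\nu=\nu\delta$ for integers $0\le\nu<1/\delta$. \emph{All implicit constants in this section are independent of $\delta$.}

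For $\lambda>0$, let $\Theta_\nu$ be the set of $(\tau,\xi)\in\R\times\R^2$ such that
\[
\tfrac12\lambda\le|\xi_2|\le2\lambda,\qquad|\xi_1+s_\nu\xi_2|\le10\delta\lambda,\qquad|\tau+s_\nu\xi_1+\tfrac12s_\nu^2\xi_2|\le10\delta^2\lambda.
\]
After dilation by $\lambda^{-1}$, these are the usual planks, of dimensions about $1\times\delta\times\delta^2$, along the two halves of the cone $2\tau\xi_2=\xi_1^2$. This cone is a linear image of the light cone.

\begin{thm}[Bourgain--Demeter \cite{BD}]\label{thm:BD}
Let $\epsilon>0$. If $F_\nu\in L^p(\R^3)$ has Fourier support in $\Theta_\nu$ for each $\nu$, then
\[
\Big\|\sum_\nu F_\nu\Big\|_p\le C_{p,\epsilon}\,\delta^{-1+\frac4p-\epsilon}\Big(\sum_\nu\|F_\nu\|_p^p\Big)^{1/p}.
\]
\end{thm}

This is the $\ell^2$ inequality of \cite[Theorem 1.2]{BD} in $\R^3$, whose constant is $C_{p,\epsilon}\delta^{-1/2+3/p-\epsilon}$, followed by H\"older's inequality, which costs $\delta^{-1/2+1/p}$.

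\subsection{Rescaling}
Let $\mathcal G$ be the class of smooth functions $g$ on $[0,1]$ with
\[
g(0)=g'(0)=0,\qquad1\le g''\le1+\delta^2,
\]
and set
\[
K(\lambda)=\sup_{g\in\mathcal G}\|T^g_{[0,1]}P_\lambda\|_{p,w}.
\]
Since $w\in L^p(\R)$, Minkowski's inequality gives $K(\lambda)\lesssim1$.

\begin{lem}\label{lem:scale}
If $0<\rho\le|g''|\le(1+\delta^2)\rho$ on $I=[a,a+\ell]$, then
\[
\|T_I^gP_\lambda\|_{p,w}\le\ell\,K(\lambda\rho\ell^2).
\]
\end{lem}

\begin{proof}
Let $\kappa=\pm\rho\ell^2$, with the sign of $g''$, and define
\[
G(s)=\frac{g(a+\ell s)-g(a)-\ell g'(a)s}{\kappa},\qquad L(y_1,y_2)=(\ell y_1,\ \ell g'(a)y_1+\kappa y_2).
\]
Then $G\in\mathcal G$ and $(a+\ell s,g(a+\ell s))=(a,g(a))+L(s,G(s))$. The second coordinate of $L^\intercal\xi$ is $\kappa\xi_2$ and $\phi$ is even, so $(P_\lambda f)\circ L=P_{\lambda|\kappa|}(f\circ L)$. Therefore
\[
T_I^gP_\lambda f\big(t,\,Ly+t(a,g(a))\big)=\ell\;T^G_{[0,1]}P_{\lambda\rho\ell^2}(f\circ L)(t,y).
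\]
Multiply by $w(t)$ and take $L^p$ norms in $(t,y)$. The translation by $t(a,g(a))$ has no effect, and the Jacobian of $L$ on the left cancels against the one in $\|f\circ L\|_p$.
\end{proof}

With $\theta=1+\delta^2$, Theorem \ref{thm:arc} thus reduces to showing that $\lambda^bK(\lambda)$ is bounded for a suitable $\delta=\delta(p,b)$.

\subsection{A recursive inequality}

\begin{prop}\label{prop:rec}
For $\epsilon>0$ there is $C_0$, depending only on $p$ and $\epsilon$, such that
\[
K(\lambda)\le C_0\,\delta^{\frac4p-\epsilon}K(\delta^2\lambda)+C_0(\delta^2\lambda)^{-\frac2p}\qquad\text{for }\lambda\ge\delta^{-2}.
\]
\end{prop}

\begin{proof}
Let $g\in\mathcal G$. Write $T^g_{[0,1]}=\sum_\nu T_\nu$, where $T_\nu=T^g_{I_\nu}$ and $I_\nu=[s_\nu,s_\nu+\delta]$. Integrating $0\le g''-1\le\delta^2$, we find
\begin{equation}\label{close}
|g'(s)-s_\nu|\le2\delta,\qquad|g(s)-\tfrac12s^2|\le\tfrac12\delta^2\qquad\text{for }s\in I_\nu.
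\end{equation}
Fix $\zeta\in C_0^\infty(\R^2)$ which equals $1$ on $\{|y_1|\le5,\ 1/2\le|y_2|\le2\}$ and is supported in $\{|y_1|\le6,\ |y_2|\ge1/4\}$. Let $Q_\nu$ be the operator with multiplier
\[
\zeta_\nu(\xi)=\zeta\Big(\frac{\xi_1+s_\nu\xi_2}{\delta\lambda},\frac{\xi_2}\lambda\Big).
\]
Its kernel has $L^1$ norm $\|\check\zeta\|_1$. On the support of $\zeta_\nu$ we have $|s_\nu+\xi_1/\xi_2|\le24\delta$, so these supports have bounded overlap and Lemma \ref{lem:int}(b) applies. We split
\[
T^g_{[0,1]}P_\lambda=\sum_\nu T_\nu P_\lambda(1-Q_\nu)+\sum_\nu T_\nu P_\lambda Q_\nu.
\]

\emph{The first sum.} At time $t$, the operator $T_\nu P_\lambda(1-Q_\nu)$ has a kernel of $L^1$ norm $O(\delta)$, and its multiplier is
\[
\phi(\xi_2/\lambda)(1-\zeta_\nu(\xi))\int_{I_\nu}e^{-it\Phi(s)}\,ds,\qquad\Phi(s)=s\xi_1+g(s)\xi_2.
\]
Where this is nonzero, $|\xi_2|\le2\lambda$ and $|\xi_1+s_\nu\xi_2|\ge5\delta\lambda$. By \eqref{close}, it follows that $|\Phi'|\ge\delta\lambda$ on $I_\nu$. Since $\Phi'$ is monotone, one integration by parts shows that the integral is $O((\delta\lambda|t|)^{-1})$. Lemma \ref{lem:int}(a), with $A$ a constant multiple of $\delta$ and $R=\delta^2\lambda$, gives
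\begin{equation}\label{first}
\sum_\nu\|T_\nu P_\lambda(1-Q_\nu)\|_{p,w}\lesssim\sum_\nu\delta(\delta^2\lambda)^{-2/p}=(\delta^2\lambda)^{-2/p}.
\end{equation}

\emph{The second sum.} The function $F_\nu=wT_\nu P_\lambda Q_\nu f$ has Fourier transform
\[
\phi(\xi_2/\lambda)\zeta_\nu(\xi)\hat f(\xi)\int_{I_\nu}\hat w(\tau+\Phi(s))\,ds.
\]
Where this is nonzero, $\lambda/2\le|\xi_2|\le2\lambda$, $|\xi_1+s_\nu\xi_2|\le6\delta\lambda$, and $|\tau+\Phi(s)|\le1$ for some $s\in I_\nu$. For this $s$ we write
\begin{align*}
\tau+s_\nu\xi_1+\tfrac12s_\nu^2\xi_2
={}&\big(\tau+\Phi(s)\big)-(s-s_\nu)(\xi_1+s_\nu\xi_2)\\
&-\big(\tfrac12(s-s_\nu)^2+g(s)-\tfrac12s^2\big)\xi_2.
\end{align*}
By \eqref{close} and $\delta^2\lambda\ge1$, the modulus of the right side is at most $1+6\delta^2\lambda+2\delta^2\lambda\le9\delta^2\lambda$. Hence $F_\nu$ has Fourier support in $\Theta_\nu$.

Lemma \ref{lem:scale} with $\rho=1$ and $\ell=\delta$ gives $\|F_\nu\|_p\le\delta K(\delta^2\lambda)\|Q_\nu f\|_p$. By Theorem \ref{thm:BD} and Lemma \ref{lem:int}(b),
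\[
\Big\|\sum_\nu F_\nu\Big\|_p\lesssim\delta^{\frac4p-\epsilon}K(\delta^2\lambda)\Big(\sum_\nu\|Q_\nu f\|_p^p\Big)^{1/p}\lesssim\delta^{\frac4p-\epsilon}K(\delta^2\lambda)\|f\|_p.
\]
Adding \eqref{first} and taking the supremum over $g\in\mathcal G$ proves the proposition.
\end{proof}

\subsection{Conclusion of the proof}
Let $\epsilon=2/p-b$, so that $4/p-\epsilon=2b+\epsilon$. Since $C_0$ does not depend on $\delta$, we can fix $\delta=\delta(p,b)$ with $C_0\delta^\epsilon\le1/2$. Put $\tilde K(\lambda)=\lambda^bK(\lambda)$. Proposition \ref{prop:rec} and the inequality $b<2/p$ give
\[
\tilde K(\lambda)\le\tfrac12\tilde K(\delta^2\lambda)+C_0\delta^{-2b}\qquad\text{for }\lambda\ge\delta^{-2}.
\]
For $\lambda<\delta^{-2}$, the bound $K\lesssim1$ gives $\tilde K(\lambda)\lesssim\delta^{-2b}$. Every $\lambda$ is brought into this range by finitely many applications of the recursion, so $\tilde K(\lambda)\lesssim\delta^{-2b}$ for all $\lambda>0$. In view of Lemma \ref{lem:scale}, Theorem \ref{thm:arc} holds with $\theta=1+\delta^2$.
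\qed

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{G} A. Greenleaf, \emph{Principal curvature and harmonic analysis}, Indiana Univ. Math. J. \textbf{30} (1981), 519--537.

\bibitem{IKM} I. A. Ikromov, M. Kempe and D. M\"uller, \emph{Estimates for maximal functions associated with hypersurfaces in $\R^3$ and related problems of harmonic analysis}, Acta Math. \textbf{204} (2010), 151--271.

\bibitem{I} A. Iosevich, \emph{Maximal operators associated to families of flat curves in the plane}, Duke Math. J. \textbf{76} (1994), 633--644.

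\bibitem{IS} A. Iosevich and E. Sawyer, \emph{Maximal averages over surfaces}, Adv. Math. \textbf{132} (1997), 46--119.

\bibitem{KLO} H. Ko, S. Lee and S. Oh, \emph{Sharp smoothing properties of averages over curves}, Forum Math. Pi \textbf{11} (2023), e4.

\bibitem{Ma} R. Manna, \emph{Maximal averages associated to families of finite type surfaces}, arXiv:1510.08649.

\bibitem{Oh} S. Oh, \emph{Maximal estimates for averages over degenerate hypersurfaces}, arXiv:2501.00858.

\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

\bibitem{R} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. \textbf{53} (1986), 395--404.

\bibitem{Sj} P. Sj\"olin, \emph{Fourier multipliers and estimates of the Fourier transform of measures carried by smooth curves in $\R^2$}, Studia Math. \textbf{51} (1974), 169--182.

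\bibitem{Sogge} C. D. Sogge, \emph{Maximal operators associated to hypersurfaces with one nonvanishing principal curvature}, Fourier analysis and partial differential equations (Miraflores de la Sierra, 1992), CRC, Boca Raton, 1995, 317--323.

\bibitem{SS} C. D. Sogge and E. M. Stein, \emph{Averages of functions over hypersurfaces in $\R^n$}, Invent. Math. \textbf{82} (1985), 543--556.

\bibitem{S2} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

\bibitem{S} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, 1993.

\bibitem{W} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\end{thebibliography}

\end{document}
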